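\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DontPrintSemicolon

\newcommand{\R}{\mathbb{R}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\OPT}{\text{\normalfont\scshape Opt}\xspace}
\newcommand{\LG}{\text{\normalfont\scshape LeftGuard}\xspace}

\title{A Short Proof of the 1.75 Bound for Online TSP on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the open online traveling salesperson problem on the half-line, a server of speed at most one has to visit requests that arrive over time, and should finish as early as possible.
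Balig\'acs, Disser and Thelen recently introduced the algorithm $\LG(\alpha)$ and showed that the best choice of its parameter, $\alpha=0.75$, gives a competitive ratio of~$1.75$.
The core of their proof solves two linear programs by duality.
We give a short, self-contained proof without linear programming.
It rests on a single inequality: the server turns its back on a request to its right only if that request lies beyond the midpoint between the server and the moving point~$\alpha t$.
The proof shows that the competitive ratio is exactly $\max\{1/\alpha,\,1+\alpha,\,2.5-\alpha\}$ for every $\alpha\in(0,1]$, with one case for each term.
\end{abstract}

\section{Introduction}

We consider the open online traveling salesperson problem (TSP) on the half-line~$\R_{\ge0}$.
An instance is a finite sequence of requests $r=(t,p)$, each with a release time $t\ge0$ and a position $p\ge0$.
A server leaves the origin at time~$0$ and travels at speed at most~$1$.
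It \emph{serves} $r$ on its first visit to $p$ at time $t$ or later, and $r$ is \emph{pending} from its release until it is served.
The cost of a schedule is the time at which the last request is served, wherever the server is at that moment.
An online algorithm knows only the requests released so far.

We write $\OPT$ for the least cost of a schedule planned with knowledge of the whole instance.
Note that $\OPT\ge t$ and $\OPT\ge p$ for every request $(t,p)$.
An online algorithm is \emph{$\rho$-competitive} if its cost is at most $\rho\cdot\OPT$ on all instances, and its \emph{competitive ratio} is the least such~$\rho$.
The position of the online server at time $t$ is denoted by $\pos(t)$, and \emph{left} means towards the origin.

\paragraph*{Our results}

The best known upper bound for this problem is due to Balig\'acs, Disser and Thelen~\cite{BDT26}.
Their algorithm $\LG(\alpha)$, where $\alpha\in(0,1]$, never passes the moving point~$\alpha t$.
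When requests are pending on both sides, it serves the right side first if a certain deadline on the left permits this detour.
We give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~2]{BDT26}}]
\label{thm:main}
For open online TSP on the half-line, $\LG(0.75)$ is $1.75$-competitive, and no $\alpha\in(0,1]$ gives $\LG(\alpha)$ a smaller competitive ratio.
\end{theorem}

The upper bound in~\cite{BDT26} first disposes of several easy situations.
It models the remaining one as an optimization problem in seven variables, which is nonlinear because the detour rule contains a maximum.
The two branches of the maximum lead to two linear programs, each with its own dual solution.
The second one requires a lower bound on $\alpha$ and contributes an additional term $1+1/(2\alpha)$.

Our main observation is that there is no need to separate the branches.
Whichever of them makes the server refuse a detour at the release of a request on its left, the refused request lies to the right of the midpoint of $\pos(t)$ and $\alpha t$ (Lemma~\ref{lem:midpoint}).
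This fact has a three-line proof and replaces both linear programs.
In addition, we organize the analysis around the end of the server's last leftward movement.
Instances in which one side has no requests, or in which the left side is served last, then need no treatment of their own.
Three cases remain, one for each term in the following formula.

\begin{theorem}
\label{thm:exact}
For every $\alpha\in(0,1]$, the competitive ratio of $\LG(\alpha)$ equals
\[
\rho(\alpha):=\max\{1/\alpha,\ 1+\alpha,\ 2.5-\alpha\}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once: we have $\rho(0.75)=1.75$, and for every other $\alpha$, one of $1+\alpha$ and $2.5-\alpha$ exceeds~$1.75$.
For $\alpha>0.3$, Theorem~\ref{thm:exact} can also be read off the bounds in~\cite{BDT26}, so our contribution is the proof rather than the formula.

\paragraph*{Related work}

The closest work is~\cite{BDT26}, whose analysis is the only earlier one of \LG that we are aware of.
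We use none of its results as a black box, but we keep several of its ideas.
The deadline property (Lemma~\ref{lem:deadline}), the estimates in our first two cases, and the lower bounds on $\OPT$ all come from there.
The weights $1-\alpha$ and $1.5$ in our last estimate occur in the first of its dual solutions, and the instances in Section~\ref{sec:lower} are theirs up to a different perturbation.
The same paper proves that no deterministic algorithm has a competitive ratio below $1.6463$, improving a bound of Lipmann~\cite{Lipmann03}.
We do not revisit that result.

The study of online TSP goes back to Ausiello et al.~\cite{AFLST01}.
On the whole line, Bjelde et al.~\cite{Bjelde21} showed that the best possible ratio is about $2.04$ for the open problem.
For the closed problem, in which the tour has to end at the origin, the best possible ratio is about $1.64$ on the line~\cite{AFLST01,Bjelde21} and $1.5$ on the half-line~\cite{BKPS01}.

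\section{A short analysis of \LG}

We recall the algorithm and then prove the two bounds that make up Theorem~\ref{thm:exact}.
Throughout, $\alpha\in(0,1]$ is fixed.

\subsection{The algorithm \LG}

Among the pending requests to the left of the server, the leftmost is called the \emph{left-request} and is written $r_L=(t_L,p_L)$.
Among those to its right, the rightmost is the \emph{right-request}, and its position is written~$p_R$.
Ties are resolved in favor of the latest release time.
If both requests exist at time~$t$, the \emph{detour test} is the inequality
\begin{equation}
\label{eq:test}
\max\Bigl\{t+p_R-\pos(t),\ \frac{p_R}{\alpha}\Bigr\}+p_R-p_L\ \le\ (1+\alpha)t_L.
\end{equation}
Algorithm~\ref{alg:lg} restates the rule of~\cite{BDT26}.
In particular, a server with nothing to do moves right.

\begin{algorithm}[ht]
\caption{$\LG(\alpha)$ at time $t$}\label{alg:lg}
\eIf{no left-request exists, or both requests exist and \eqref{eq:test} holds}{
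  move right, at speed $1$ if $\pos(t)<\alpha t$ and at speed $\alpha$ otherwise\;
}{
  move left at speed $1$\;
}
\end{algorithm}

We collect three basic facts about the resulting motion.

\begin{observation}
\label{obs:basic}
The following hold for $\LG(\alpha)$.
\begin{enumerate}[label=\roman*), topsep=2pt, itemsep=0pt]
\item\label{it:cone} We always have $\pos(t)\le\alpha t$. Once equality holds, it persists until the server moves left.
\item\label{it:turn} The server keeps its direction as long as the left-request and $p_R$ do not change.
\item\label{it:since} If $r_L$ is the left-request at time $t$, then it is the left-request throughout $[t_L,t]$.
\end{enumerate}
\end{observation}

\begin{proof}
Part~\ref{it:cone} is clear from the speeds.
For~\ref{it:turn}, the maximum in~\eqref{eq:test} is the time at which the server would reach $p_R$ by moving right from now on.
It is constant while the server moves right and does not decrease while it moves left, so the outcome of the test does not change.
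For~\ref{it:since}, the server stays to the right of $p_L$ during $[t_L,t]$.
A request that took precedence over $r_L$ in this interval would therefore still be pending at time~$t$.
\end{proof}

By~\ref{it:turn}, the server turns only when a request is released or served.
Hence it turns finitely often, and it eventually serves all requests.

\subsection{Upper bound for the competitive ratio of \LG}

The goal of this subsection is the following half of Theorem~\ref{thm:exact}.

\begin{theorem}
\label{thm:upper}
$\LG(\alpha)$ is $\rho(\alpha)$-competitive.
\end{theorem}

We need one consequence of passing the detour test and one of failing it.
The first is that the left-request can always be reached by the deadline $(1+\alpha)t_L$.

\begin{lemma}
\label{lem:deadline}
If $r_L$ is the left-request at time $t$, then $t+\pos(t)-p_L\le(1+\alpha)t_L$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:basic}~\ref{it:since}, $r_L$ has been the left-request since time $t_L$, when the inequality held because $\pos(t_L)\le\alpha t_L$.
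Its left-hand side is constant while the server moves left.
While the server moves right, the inequality follows from~\eqref{eq:test}, since the maximum is at least $t$ and $p_R\ge\pos(t)$.
\end{proof}

The second is the midpoint inequality.

\begin{lemma}
\label{lem:midpoint}
If the detour test fails at the release time $t_L$ of the left-request, then
\[
2p_R>\pos(t_L)+\alpha t_L.
\]
\end{lemma}

\begin{proof}
Suppose that $2p_R\le\pos(t_L)+\alpha t_L$.
As $\pos(t_L)\le\alpha t_L$, this gives $p_R/\alpha\le t_L$, so at time $t_L$ the maximum in~\eqref{eq:test} is its first term.
The left-hand side of~\eqref{eq:test} is then $t_L+2p_R-\pos(t_L)-p_L\le(1+\alpha)t_L$, and the test is passed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a nonempty instance.
Let $C$ be the cost of $\LG(\alpha)$, and let $r$ be a request that it serves at time $C$.
The position $p$ of $r$ satisfies $p=\pos(C)\le\alpha C$.

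\medskip\noindent
\emph{Case 1: $p=\alpha C$.}
Then $C=p/\alpha\le\OPT/\alpha$.

\medskip
From now on, let $p<\alpha C$.
Then the server has moved left before time $C$.
Let $u\le C$ be the end of its last leftward movement, and let $r_L=(t_L,p_L)$ be the left-request just before~$u$.
As the server does not move left again, it must serve $r_L$ at time $u$.
By Observation~\ref{obs:basic}~\ref{it:cone} and $\pos(C)<\alpha C$, it travels at unit speed during $[u,C]$.
Therefore
\begin{equation}
\label{eq:cost}
C=u+p-p_L.
\end{equation}
(We allow $u=C$, in which case $p=p_L$.)

\medskip\noindent
\emph{Case 2: $\OPT\ge t_L+p-p_L$.}
Letting $t\uparrow u$ in Lemma~\ref{lem:deadline} gives $u\le(1+\alpha)t_L$.
By~\eqref{eq:cost},
\[
C\le(t_L+p-p_L)+\alpha t_L\le(1+\alpha)\OPT.
\]

\noindent
\emph{Case 3: $\OPT<t_L+p-p_L$.}
Since $\OPT\ge t_L$, we have $p>p_L$ and thus $u<C$.
An optimal schedule visits $p_L$ during $[t_L,\OPT]$, and this interval is too short to contain a visit to $p$ as well.
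So that schedule serves $r$ before time $t_L$ and goes to $p_L$ afterwards, which shows that
\begin{equation}
\label{eq:opt}
\OPT\ge2p-p_L.
\end{equation}

In particular, $r$ is released before $t_L$, so for the online server it is pending during $[t_L,C)$.
As $\pos(u)<p$, the server stays to the left of $p$ in this interval.
No request beyond $p$ is pending there, for it would not be served by time $C$.
Thus, throughout $[t_L,u)$, the right-request is at~$p$, and the left-request is $r_L$ by Observation~\ref{obs:basic}~\ref{it:since}.
By Observation~\ref{obs:basic}~\ref{it:turn}, the server moves left during all of $[t_L,u)$.
Hence $u=t_L+\pos(t_L)-p_L$, and the detour test fails at time $t_L$.
Lemma~\ref{lem:midpoint} gives $\pos(t_L)<2p-\alpha t_L$.
With~\eqref{eq:cost} and~\eqref{eq:opt}, we conclude that
\[
C<(1-\alpha)t_L+3p-2p_L\le(1-\alpha)t_L+1.5\,(2p-p_L)\le(2.5-\alpha)\OPT.\qedhere
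\]
\end{proof}

\subsection{Lower bound for the competitive ratio of \LG}
\label{sec:lower}

For the matching lower bound, we use the instances of~\cite[Lemmas~12 and~13]{BDT26}.
In the last one, we perturb the first request instead of the second, so that all three instances have $\OPT=1$.

\begin{lemma}
\label{lem:lower}
$\LG(\alpha)$ is not $\rho$-competitive for any $\rho<\rho(\alpha)$.
\end{lemma}

\begin{proof}
The single request $(1,0)$ finds the server at position $\alpha$ and is served at time $1+\alpha$.
The single request $(1,1)$ is served at time $1/\alpha$.
In both instances $\OPT=1$.

The term $2.5-\alpha$ is smaller than $1/\alpha$ for $\alpha<1/2$ and smaller than $1+\alpha$ for $\alpha=1$.
So let $1/2\le\alpha<\beta<1$, and consider the requests
\[
r_1=\Bigl(\frac{\beta}{1+\alpha},\,0\Bigr),\qquad
r_2=\Bigl(\frac12,\,\frac12\Bigr),\qquad
r_3=(1,0).
\]
Going to $1/2$ and straight back serves all of them, so again $\OPT=1$.

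When $r_1$ is released, the online server is at $\alpha\beta/(1+\alpha)<1/2$.
It makes no detour to $r_2$, because the left-hand side of~\eqref{eq:test} is at least $1/(2\alpha)+1/2\ge1$ and the right-hand side is~$\beta$.
It therefore reaches the origin at time $\beta$.
It then moves right until time $1$, at unit speed since $t-\beta<\alpha t$ for $t\le1$.
Thus $\pos(1)=1-\beta<1/2$, and $r_2$ is still pending when $r_3$ is released.
Now the left-hand side of~\eqref{eq:test} is at least $1+\beta$ and the right-hand side is $1+\alpha$, so the detour is refused again.
The server is back at the origin at time $2-\beta$ and cannot serve $r_2$ before time $2.5-\beta$.
Letting $\beta\downarrow\alpha$ proves the claim.
\end{proof}

Theorem~\ref{thm:upper} and Lemma~\ref{lem:lower} together give Theorem~\ref{thm:exact}, and hence Theorem~\ref{thm:main}.
The convention of~\cite{BDT26} that $t\ge p$ for all requests $(t,p)$ makes no difference here: the upper bound does not use it, and the three instances obey it.

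\section*{Disclosure of AI usage}
This note was written by Claude, an AI system.

\begin{thebibliography}{9}

\bibitem{AFLST01}
G.~Ausiello, E.~Feuerstein, S.~Leonardi, L.~Stougie, and M.~Talamo.
Algorithms for the on-line travelling salesman.
\emph{Algorithmica}, 29(4):560--581, 2001.

\bibitem{BDT26}
J.~Balig\'acs, Y.~Disser, and L.~Thelen.
Improved bounds for online TSP on the half-line.
arXiv:2611.24385, 2026.
Extended abstract in \emph{SWAT 2026}, LIPIcs 370, Article~4.
Statement numbers refer to the arXiv version.

\bibitem{Bjelde21}
A.~Bjelde, J.~Hackfeld, Y.~Disser, C.~Hansknecht, M.~Lipmann, J.~Mei{\ss}ner, M.~Schl\"oter, K.~Schewior, and L.~Stougie.
Tight bounds for online TSP on the line.
\emph{ACM Transactions on Algorithms}, 17(1), Article~3, 2021.

\bibitem{BKPS01}
M.~Blom, S.~O.~Krumke, W.~E.~de~Paepe, and L.~Stougie.
The online TSP against fair adversaries.
\emph{INFORMS Journal on Computing}, 13(2):138--148, 2001.

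\bibitem{Lipmann03}
M.~Lipmann.
\emph{On-line Routing}.
PhD thesis, Technische Universiteit Eindhoven, 2003.

\end{thebibliography}

\end{document}
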